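\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\wX}{\widetilde X}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1}}}

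\title{The Hodge-to-de Rham spectral sequence for klt varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which differentials can be non-zero in the Hodge-to-de Rham spectral sequence of reflexive forms on a projective klt variety of dimension $n$. They are exactly those with both ends in the box $1\le p\le n-1$, $2\le q\le n-1$. In particular, for $n\ge 3$ the sequence degenerates at the page $E_{n-1}$ and in general no earlier, even for varieties with terminal hypersurface singularities and for klt Fano varieties. This settles the degeneration part of the question of Greb, Kebekus and Peternell on Hodge theory for reflexive differentials. The long differentials are found on quadric bundles with one singular point, by comparing orders of poles at that point with the middle Betti number.
\end{abstract}

\tableofcontents

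\section{Introduction}

\subsection{Hodge theory for reflexive forms}
Consider a normal complex projective variety $X$ of dimension $n$, with smooth locus $j\colon X_{\mathrm{reg}}\hookrightarrow X$. The sheaves of \emph{reflexive forms} $\Omega_X^{[p]}:=j_*\Omega^p_{X_{\mathrm{reg}}}$ are coherent, and the exterior derivative makes them into a complex
$$
\OO_X\longrightarrow \Omega^{[1]}_X\longrightarrow\cdots\longrightarrow\Omega_X^{[n]}.
$$
Filtering it by the degree of forms gives the \emph{reflexive Hodge-to-de Rham spectral sequence}
\begin{equation}\label{eq:ss}
E_1^{p,q}=H^q(X,\Omega_X^{[p]})\ \Rightarrow\ \HH^{p+q}(X,\Omega_X^{[\bullet]}),\qquad d_r^{p,q}\colon E_r^{p,q}\to E_r^{p+r,\,q-r+1}.
\end{equation}
For smooth $X$ all its differentials vanish. This remains true for two classical kinds of singularities.

\begin{thm}[Steenbrink \cite{Ste}, Danilov \cite{Dan78,Dan91}]\label{thm:classical}
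If $X$ has finite quotient singularities or toroidal singularities, then \eqref{eq:ss} degenerates at $E_1$.
\end{thm}

The minimal model program produces Kawamata log terminal (klt) singularities, which are far more general. Reflexive forms behave well on them in one important respect: they extend to regular forms on any resolution \cite{GKKP}. Having established several consequences of this, Greb, Kebekus and Peternell recorded as open the question of whether reflexive forms have a suitable Hodge theory \cite[Section 1]{GKP14}. Their formulation is informal. We consider the following precise part of it.

\begin{question}\label{q:main}
Does \eqref{eq:ss} degenerate at $E_1$ when $X$ is klt? If not, which of its differentials have to vanish?
\end{question}

\subsection{The case of klt singularities}
We answer Question \ref{q:main} in every dimension, bidegree and page. The answer is expressed in terms of the box
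$$
\square_n:=\{(p,q)\in\mathbb Z^2\ :\ 1\le p\le n-1,\ \ 2\le q\le n-1\}.
$$
The positive half holds for all rational singularities, and so for klt ones.

\begin{thm*}[\ref{thm:vanishing}]
Let $X$ be a projective variety of dimension $n$ with rational singularities. Then $d_r^{p,q}=0$ unless both $(p,q)$ and $(p+r,q-r+1)$ lie in $\square_n$.
\end{thm*}

A differential $d_r$ fits in the box only if $r\le n-2$, so for $n\ge2$ the spectral sequence degenerates at $E_{n-1}$. The main result is that no other differential vanishes in general.

\begin{thm*}[\ref{thm:sharp}]
Let $1\le r\le n-2$. There is a projective variety of dimension $n$ with terminal hypersurface singularities on which $d_r^{p,q}\ne0$ whenever $(p,q)$ and $(p+r,q-r+1)$ lie in $\square_n$.
\end{thm*}

Thus degeneration at $E_1$ holds for klt surfaces and fails for terminal threefolds (Example \ref{ex:threefold}), and no single page works in all dimensions. The longest allowed differential also occurs on klt Fano varieties (Corollary \ref{cor:fano}). Finally, the finite groups and tori of Theorem \ref{thm:classical} cannot be replaced by arbitrary reductive groups (Example \ref{ex:git}).

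\paragraph{Long differentials.}
By taking products with abelian varieties, Theorem \ref{thm:sharp} reduces to finding, for each $n\ge3$, an $n$-fold on which the differential joining opposite corners of the box,
$$
d_{n-2}\colon E_{n-2}^{1,n-1}\longrightarrow E_{n-2}^{n-1,2},
$$
is non-zero. We take a hypersurface $X$ in a smooth variety, with one singular point given by an equation $f=0$. The classes in $H^{n-1}(X,\Omega_X^{[1]})$ supported at this point are detected by top forms with a double pole along $X$. Locally, the page to which such classes survive is governed by the order of pole needed to write these forms as exact ones (Proposition \ref{prop:duality}). We compute this order for
$$
f=x_1^2+x_2^2+x_3^2+w_1^\ell+\dots+w_k^\ell+g(w_1,\dots,w_k),\qquad k=n-2,
$$
where $\ell$ is a large odd number and $g$ is a general form of degree $\ell+1$.

A non-zero local differential need not remain non-zero on $X$, because its target may be killed earlier by a global class. We deal with this by counting. Restricting to the smooth locus and using logarithmic Hodge theory, we show that the classes which survive on $X$ to the last page span a space of dimension at most $b_n(X)$. We then place the singularity on a quadric bundle with $b_n(X)=O(\ell^{k-1})$. On the other hand, the classes which survive to $E_k$ span a space of dimension at least a constant times $\ell^k$. So $d_k\neq 0$ for large $\ell$.

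\subsection{Earlier work and remaining questions}
Closedness of global reflexive forms, which is the row $q=0$ of Theorem \ref{thm:vanishing}, is proved in \cite{GKP14}, even for log canonical pairs. That paper also shows that Kodaira--Akizuki--Nakano vanishing for reflexive forms fails on a terminal fourfold. Hodge duality between $H^0(X,\Omega_X^{[p]})$ and $H^p(X,\OO_X)$ appears in \cite{GKP16}, and Schwald \cite{Sch} describes the Hodge structures on $H^1$ and $H^2$ of a klt variety by reflexive forms. Our proof of Theorem \ref{thm:vanishing} is a short argument of the same kind, resting on \cite{GKKP,KS,Kov}. The Poincar\'e lemma for reflexive forms is studied by J\"order \cite{Jor}. It can fail, so the abutment of \eqref{eq:ss} need not be singular cohomology. For logarithmic degeneration theorems in and beyond the toroidal setting see \cite{FFR,FZ}.

The Du Bois complex \cite{DB} has a degenerate spectral sequence on every projective variety, but its graded pieces are complexes. On a cone their higher cohomology reflects the failure of Bott vanishing on the base; see for instance \cite{SVV}. The example of Section \ref{sec:cones} rests on this known mechanism and may be familiar to experts. It produces only a first differential. We are not aware of earlier klt examples with a non-zero $d_r$ for $r\ge2$.

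The local tools are classical. The depth of K\"ahler differentials at an isolated hypersurface singularity is due to Greuel \cite{Gre}, and the reduction of poles to Griffiths \cite{Gri}. The pole order spectral sequence, and the relation of its higher differentials to the failure of quasi-homogeneity, were studied by Dimca and Saito \cite{DS}. He and Wang \cite{HW} treat the corresponding relation for the derived de Rham complex of a curve. The polynomial $f$ above is modelled on the standard semi-homogeneous examples for which the Brian\c con--Skoda bound \cite{BS} is attained. What is added here is that these local differentials can be made to persist on a projective terminal variety, and that they fill the whole range left by Theorem \ref{thm:vanishing}.

We do not determine the possible differentials within smaller classes of singularities. One such problem is stated as Question \ref{q:git}.

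\subsection{Plan of the paper}
Section \ref{sec:vanishing} recalls the results we use on rational singularities and proves Theorem \ref{thm:vanishing}. Section \ref{sec:local} concerns isolated hypersurface singularities. There we describe the local spectral sequence by forms with poles (Section \ref{sec:poles}), derive a criterion for global non-degeneration (Section \ref{sec:criterion}), and check its local hypotheses for $f$ (Section \ref{sec:semi}). Section \ref{sec:examples} contains the examples and the proof of Theorem \ref{thm:sharp}.

\paragraph{Notation and conventions.}
\begin{enumerate}
\item Varieties are irreducible and defined over $\C$. We follow \cite{KM} for the singularities of the minimal model program. Klt singularities are rational \cite[Theorem 5.22]{KM}.
\item Cohomology of complexes of forms is taken in the Zariski topology, and $\HH_o$, $H_o$ denote cohomology with support in a point $o$. The Betti numbers $b_i$, Euler characteristics $\chi$ and local systems refer to the classical topology.
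\item For a vector field $v$ we write $\iota_v$ for contraction with $v$.
\end{enumerate}

\section{Vanishing of differentials}\label{sec:vanishing}

\subsection{The reflexive de Rham complex}
In this section we fix notation for the spectral sequence and collect the facts that we quote.

\begin{defn}
For a normal variety $X$ let $F^p\subset\Omega_X^{[\bullet]}$ be the subcomplex of forms of degree at least $p$. For $r\ge1$ put
$$
Z_r^{p,q}:=\operatorname{im}\Big(\HH^{p+q}(X,F^p/F^{p+r})\to H^q(X,\Omega_X^{[p]})\Big).
$$
\end{defn}

This is the space of classes which survive to $E_r$, and
\begin{equation}\label{eq:rank}
\rk d_r^{p,q}=\dim Z_r^{p,q}-\dim Z_{r+1}^{p,q}
\end{equation}
when $X$ is projective. For large $r$ it is the space $Z_\infty^{p,q}$ of \emph{permanent cycles}, the classes which lift to $\HH^{p+q}(X,F^p)$.

\begin{thm}\label{thm:known}
Let $X$ be a variety of dimension $n$ with rational singularities and let $\pi\colon\wX\to X$ be a resolution.
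\begin{enumerate}
\item $\pi_*\Omega^p_{\wX}=\Omega^{[p]}_X$ for all $p$.
\item $R\pi_*\OO_{\wX}=\OO_X$ and $R\pi_*\Omega^n_{\wX}=\Omega_X^{[n]}$.
\item If $X$ is projective, the maps $H^q(X(\C),\C)\to H^q(X,\OO_X)$ are surjective.
\end{enumerate}
\end{thm}

Part (1) is the extension theorem, proved in \cite{GKKP} for klt singularities and in \cite{KS} in general. Part (2) follows from the definition, part (1) and Grauert--Riemenschneider vanishing. Part (3) holds because rational singularities are Du Bois \cite{Kov}.

\begin{lem}\label{lem:kunneth}
Let $X$ be a normal projective variety with $d_r^{p,q}\neq0$ and let $S$ be an abelian variety of dimension $s$. Then $d_r^{p+i,q+j}\ne0$ on $X\times S$ for all $0\le i,j\le s$.
\end{lem}
\begin{proof}
We have $\Omega^{[m]}_{X\times S}=\bigoplus_{a+b=m}\Omega_X^{[a]}\boxtimes\Omega^b_S$. By the K\"unneth formula for coherent sheaves, the exterior product
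$$
R\Gamma(X,\Omega_X^{[\bullet]})\otimes R\Gamma(S,\Omega_S^\bullet)\to R\Gamma(X\times S,\Omega_{X\times S}^{[\bullet]})
$$
is a filtered quasi-isomorphism. The spectral sequence of $S$ degenerates at $E_1$, so $E_r(X\times S)=E_r(X)\otimes E_1(S)$ with differential $d_r\otimes1$. Finally, $E_1^{i,j}(S)\ne0$ for $0\le i,j\le s$.
\end{proof}

\subsection{Differentials outside the box}

\begin{thm}\label{thm:vanishing}
Let $X$ be a projective variety of dimension $n$ with rational singularities. Then $d_r^{p,q}=0$ unless both $(p,q)$ and $(p+r,q-r+1)$ lie in $\square_n$.
\end{thm}
\begin{proof}
Fix a projective resolution $\pi\colon\wX\to X$. By Theorem \ref{thm:known}(1), pullback of forms maps \eqref{eq:ss} to the spectral sequence of $\wX$, which degenerates at $E_1$.

\step{Step 1. Differentials ending at $(p',q')$ with $q'\le1$ or $p'=n$.}
A class in $E_1^{p',q'}$ which becomes a boundary on some page lies in the kernel of
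$$
H^{q'}(X,\pi_*\Omega_{\wX}^{p'})\to H^{q'}(\wX,\Omega_{\wX}^{p'}).
$$
This map is injective for $q'\le1$ by the Leray spectral sequence, and for $p'=n$ by Theorem \ref{thm:known}(2). So these differentials vanish.

\step{Step 2. Differentials starting at $(0,q)$.}
By GAGA we may compute \eqref{eq:ss} in the analytic topology. There the inclusion $\C\to\OO_X$ factors through $\Omega_X^{[\bullet]}$. By Theorem \ref{thm:known}(3), every class in $H^q(X,\OO_X)$ is a permanent cycle.

\step{Step 3. Differentials starting at $(p,n)$.}
Let $\theta\in H^1(X,\Omega_X^{[1]})$ be the Chern class of a very ample line bundle. It is a permanent cycle, since it comes from the map of complexes $d\log\colon\OO_X^\times[-1]\to F^1$. Products of permanent cycles are permanent cycles. By Step 2 it is therefore enough to show that
\begin{equation}\label{eq:lefschetz}
\theta^p\colon H^{n-p}(X,\OO_X)\to H^n(X,\Omega_X^{[p]})
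\end{equation}
is bijective.

By Serre duality the target is dual to
$$
\Hom(\Omega_X^{[p]},\Omega_X^{[n]})=H^0(X,\Omega_X^{[n-p]})=H^0(\wX,\Omega_{\wX}^{n-p}).
$$
The source is $H^{n-p}(\wX,\OO_{\wX})$, the complex conjugate of the last space. So the two sides of \eqref{eq:lefschetz} have the same dimension. Up to a scalar, $\pi^*\theta$ is represented by the pullback $\vartheta$ of a Fubini--Study form, which is semipositive everywhere and positive on a dense open set. Hence $\int_{\wX}\vartheta^p\wedge\overline\alpha\wedge\alpha\ne0$ for every non-zero holomorphic $(n-p)$-form $\alpha$ on $\wX$. Thus \eqref{eq:lefschetz} is injective.

\smallskip
We have shown that $d_r^{p,q}\ne0$ forces $p\ge1$, $p+r\le n-1$, $q\le n-1$ and $q-r+1\ge2$. These inequalities say that both ends lie in $\square_n$.
\end{proof}

\section{Isolated hypersurface singularities}\label{sec:local}
In Sections \ref{sec:poles} and \ref{sec:criterion} we fix a smooth projective variety $P$ of dimension $N=n+1\ge4$ and an irreducible hypersurface $X\subset P$ which is smooth outside one point $o$. Such an $X$ is normal. We abbreviate $Z_r:=Z_r^{1,n-1}$ and introduce its local counterpart
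$$
Z_r^{\loc}:=\operatorname{im}\Big(\HH^n_o(X,F^1/F^{r+1})\to H^{n-1}_o(X,\Omega_X^{[1]})\Big).
$$
Forgetting the support maps $Z_r^{\loc}$ to $Z_r$.

\subsection{Local cohomology and forms with poles}\label{sec:poles}
Let $f$ be an equation of $X$ at $o$ and let $\hO^j$ be the completion of $\Omega_P^j$ at $o$. The modules $f^{-a}\hO^j$ carry the adic topology of the maximal ideal, for which they are linearly compact vector spaces.

\begin{defn}\label{def:T}
For $r\ge1$ put
$$
T_r:=\frac{f^{-r-1}\hO^N}{f^{-1}\hO^N+d\big(f^{-r}\hO^{N-1}\big)},
$$
and let $\tau_r\colon T_1\to T_r$ be the natural map.
\end{defn}

Choose a local volume form $\nu$. Then $u\mapsto u\nu/f^2$ identifies the Tjurina algebra $\widehat\OO_{P,o}/(f,\partial f)$ with $T_1$. In particular $T_1$ is finite-dimensional.

\begin{prop}\label{prop:duality}
There is an isomorphism $H_o^{n-1}(X,\Omega_X^{[1]})\simeq T_1^\vee$ with the following properties.
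\begin{enumerate}
\item For $1\le r\le n-1$ it takes $Z_r^{\loc}$ to the annihilator of $\ker\tau_r$.
\item For $\alpha\in H^0(P,\Omega_P^N(2X))$, evaluation at the class of $\alpha$ in $T_1$ factors through the map $H_o^{n-1}(X,\Omega_X^{[1]})\to H^{n-1}(X,\Omega_X^{[1]})$.
\end{enumerate}
\end{prop}
\begin{proof}
\step{Step 1. Passing to forms on $P$.}
Let $I$ be the ideal of $X$. Filter $\Omega_P^\bullet$ by the subcomplexes $\Phi^p$ whose term of degree $j$ is $I^{\max(p-j,0)}\Omega_P^j$. Restriction of forms maps $\Phi^p$ to $F^p$. The complex $\gr^p_\Phi$ is
$$
I^p/I^{p+1}\to (I^{p-1}/I^p)\otimes\Omega_P^1\to\cdots\to\OO_X\otimes\Omega^p_P,
$$
in degrees $0,\dots,p$, and locally its differentials are non-zero multiples of $df\wedge-$. It is thus a truncation of the Koszul complex of the partial derivatives of $f$ on $\OO_X$. These have only the common zero $o$ on the Cohen--Macaulay variety $X$, so the Koszul complex is exact in degrees less than $n$.

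For $p\le n$ it follows that $\gr^p_\Phi[p]$ is a locally free resolution, of length $p$, of the sheaf $\Omega^p_X$ of K\"ahler forms. So $\Omega_X^p$ has depth at least $n-p$ at $o$. Therefore $\Omega_X^p\to\Omega_X^{[p]}$ is bijective for $p\le n-2$, and injective with cokernel supported at $o$ for $p=n-1$.

Put $K_r:=\Phi^1/\Phi^{r+1}$. The map $K_r\to F^1/F^{r+1}$ is then a quasi-isomorphism for $r\le n-2$, in particular for $r=1$. For $r=n-1$ its cone is a skyscraper sheaf in degree $n-1$, so it is still surjective on $\HH^n_o$. Hence
\begin{equation}\label{eq:Zloc}
Z_r^{\loc}=\operatorname{im}\big(\HH^n_o(K_r)\to\HH^n_o(K_1)\big)\qquad\text{for }1\le r\le n-1.
\end{equation}

\step{Step 2. Local duality.}
The non-zero terms of $K_r$ are Cohen--Macaulay of dimension $n$, so their local cohomology at $o$ is concentrated in degree $n$. This gives
$$
\HH^n_o(K_r)=\ker\Big(d\colon H^n_o(I/I^{r+1})\to H^n_o(\Omega^1_P/I^r\Omega^1_P)\Big).
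$$
The connecting homomorphisms, which commute with $d$, identify the source with the kernel of $H^N_o(I^{r+1})\to H^N_o(I)$ and embed the target in $H^N_o(I^r\Omega_P^1)$.

The residue pairing identifies $H^N_o(I^a\Omega^j_P)$ with the continuous dual of $f^{-a}\hO^{N-j}$. The residue vanishes on $dH^N_o(\Omega_P^{N-1})$. By the Leibniz rule, $d\colon H^N_o(I^{r+1})\to H^N_o(I^r\Omega_P^1)$ is therefore, up to sign, the transpose of $d\colon f^{-r}\hO^{N-1}\to f^{-r-1}\hO^N$. We conclude that $\HH^n_o(K_r)$ is the continuous dual of $T_r$, and that the map in \eqref{eq:Zloc} is the transpose of $\tau_r$. For $r=1$ this is the required isomorphism.

The denominator in Definition \ref{def:T} is closed, being the image of a continuous map of linearly compact spaces. So every functional on the finite-dimensional subspace $\tau_r(T_1)$ extends continuously to $T_r$. This proves (1).

\step{Step 3. Global forms.}
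A form $\alpha$ as in (2) is a map $I^2\to\Omega_P^N$. It defines a functional
$$
H^{n-1}(X,\Omega_X^{[1]})=\HH^n(P,K_1)\to H^n(P,I/I^2)\to H^N(P,I^2)\xrightarrow{\ \alpha\ }H^N(P,\Omega_P^N)=\C.
$$
The same chain of maps with supports in $o$ is evaluation at $\alpha$, because $H^N_o(\Omega_P^N)\to H^N(P,\Omega_P^N)=\C$ is the residue. This proves (2).
\end{proof}

\subsection{A criterion for non-degeneration}\label{sec:criterion}

\begin{thm}\label{thm:criterion}
Assume that $X$ has rational singularities and that $\tau_{n-1}=0$. Let $W\subset H^0(P,\Omega_P^N(2X))$ be a subspace which maps injectively to $T_{n-2}$. Then:
\begin{enumerate}
\item The image of $Z_{n-2}^{\loc}$ in $Z_{n-2}$ has dimension at least $\dim W$.
\item $\dim Z_{n-1}\le b_n(X)$.
\end{enumerate}
In particular, $\rk d_{n-2}^{1,n-1}\ge\dim W-b_n(X)$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:duality}(1), the evaluation map $Z_{n-2}^{\loc}\to W^\vee$ is surjective. By part (2) of that proposition it factors through the image of $Z^{\loc}_{n-2}$ in $Z_{n-2}$. This proves (1).

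For (2), note first that $Z_{n-1}=Z_\infty$ by Theorem \ref{thm:vanishing}. Let $U=X\setminus\{o\}$. Choose a projective resolution $\wX\to X$ which is an isomorphism over $U$ and for which $\Delta=\wX\setminus U$ is a simple normal crossing divisor. By Theorem \ref{thm:known}(1), the restriction map $\rho\colon\HH^n(X,F^1)\to\HH^n(U,F^1)$ factors through
$$
\HH^n\big(\wX,\Omega_{\wX}^{\ge1}(\log\Delta)\big).
$$
This space embeds in $H^n(U,\C)$ by Deligne's logarithmic degeneration theorem \cite{Del}. Poincar\'e duality on $U$ gives
$$
\rk\rho\le b_n(U)=\dim H^n_c(U,\C)=b_n(X).
$$
A class in $\ker\rho$ comes from $\HH^n_o(X,F^1)$. Its image in $H^{n-1}(X,\Omega_X^{[1]})$ therefore comes from $Z_{n-1}^{\loc}$, which is zero by Proposition \ref{prop:duality}(1) and the assumption $\tau_{n-1}=0$. So the surjection $\HH^n(X,F^1)\to Z_\infty$ kills $\ker\rho$, and (2) follows. The last assertion follows from \eqref{eq:rank}.
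\end{proof}

\subsection{Semi-homogeneous singularities}\label{sec:semi}
We now study the maps $\tau_r$ for one family of equations. Let $k\ge1$, let $\ell\ge3$ be odd, and let $g\in\C[w]=\C[w_1,\dots,w_k]$ be homogeneous of degree $\ell+1$. In $N=k+3$ variables put
\begin{equation}\label{eq:f}
h=w_1^\ell+\dots+w_k^\ell,\qquad f_0=x_1^2+x_2^2+x_3^2+h,\qquad f=f_0+g.
\end{equation}
Give $x_i$ and $dx_i$ the weight $1/2$, and $w_i$ and $dw_i$ the weight $1/\ell$. Let $\xi$ be the corresponding Euler vector field, so that $\xi(f_0)=f_0$ and $\xi(f)=f+g/\ell$. The standard volume form $\nu$ has weight $3/2+k/\ell$.

Write $\equiv_j$ for congruence modulo $d(f^{-j}\hO^{N-1})$. For any vector field $v$,
\begin{equation}\label{eq:basic}
d\Big(\frac{\iota_v\nu}{f^j}\Big)=\frac{\dv(v)\,\nu}{f^j}-j\,\frac{v(f)\,\nu}{f^{j+1}}.
\end{equation}
Take $v=u\xi$, where $u\in\C[w]$ is homogeneous of degree $a$. We get
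\begin{equation}\label{eq:euler}
\Big(\frac32+\frac{a+k}{\ell}-j\Big)\frac{u\nu}{f^j}\ \equiv_j\ \frac j\ell\cdot\frac{gu\,\nu}{f^{j+1}}.
\end{equation}
The coefficient on the left is never zero, because $\ell$ is odd.

\begin{prop}\label{prop:die}
For $f$ as in \eqref{eq:f} we have $\tau_{k+1}=0$.
\end{prop}
\begin{proof}
The $x_i$ lie in the Jacobian ideal, so $T_1$ is spanned by the forms $m\nu/f^2$ with $m\in\C[w]$ homogeneous. By \eqref{eq:euler} for $j=2,\dots,k+1$, such a form is congruent under $\equiv_{k+1}$ to a multiple of $g^km\,\nu/f^{k+2}$. It is thus enough to show that $u\nu/f^{k+2}\equiv_{k+1}0$ for every homogeneous $u\in\C[w]$ of degree $a\ge k(\ell+1)$.

Since $a>k(\ell-2)$, we have $u\in(w_1^{\ell-1},\dots,w_k^{\ell-1})$. So $u=v(h)$ for some $v=\sum A_i\,\partial/\partial w_i$ with $A_i\in\C[w]$ homogeneous of degree $a-\ell+1$. By \eqref{eq:basic} and \eqref{eq:euler} with $j=k+1$,
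$$
(k+1)\frac{\big(u+v(g)\big)\nu}{f^{k+2}}\ \equiv_{k+1}\ \frac{\dv(v)\,\nu}{f^{k+1}}\ \equiv_{k+1}\ \kappa\,\frac{g\dv(v)\,\nu}{f^{k+2}}
$$
for a constant $\kappa$. Both $v(g)$ and $g\dv(v)$ are homogeneous of degree $a+1$. Hence
$$
\frac{u\nu}{f^{k+2}}=\frac{u'\nu}{f^{k+2}}+d\Big(\frac{\eta}{f^{k+1}}\Big),
$$
where $u'\in\C[w]$ is homogeneous of degree $a+1$ and the coefficients of $\eta$ vanish to order at least $a-\ell$ at the origin. Repeat this with $u'$, and so on. The remainders tend to zero and the sum of the forms $\eta$ converges in $\hO^{N-1}$. This proves the claim.
\end{proof}

The next statement shows that the order of pole just obtained cannot be lowered.

\begin{prop}\label{prop:survive}
Let $c\ge0$ be an integer with $c+2k-1<\ell/2$. Assume that
\begin{equation}\label{eq:injective}
g^{k-1}u\notin(w_1^{\ell-1},\dots,w_k^{\ell-1})\quad\text{for all non-zero homogeneous $u\in\C[w]$ of degree at most $c$.}
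\end{equation}
Then $m\nu/f^2$ is non-zero in $T_k$ for every non-zero $m\in\C[w]$ of degree at most $c$.
\end{prop}
\begin{proof}
Suppose that $m\nu/f^2$ vanishes in $T_k$. Apply \eqref{eq:euler} for $j=2,\dots,k$ to each homogeneous component of $m$. We find that $g^{k-1}m'\nu/f^{k+1}$ vanishes in $T_k$, where $m'$ is obtained from $m$ by multiplying its components by non-zero constants. So there are a power series $b$ and a form $\eta\in\hO^{N-1}$ such that
\begin{equation}\label{eq:eta}
f^{k+1}d(\eta/f^k)=f\,d\eta-k\,df\wedge\eta=(g^{k-1}m'+bf^k)\,\nu.
\end{equation}
Let $u$ be the non-zero component of $m'$ of lowest degree $a\le c$. The form $g^{k-1}u\,\nu$ has weight
$$
\lambda=k+\frac12+\frac{a+2k-1}{\ell}<k+1.
$$
All terms of $bf^k\nu$ have weight greater than $k+3/2$. So $g^{k-1}u\,\nu$ is the lowest weight component of the right side of \eqref{eq:eta}.

Let $\eta_0$ be the lowest weight component of $\eta$, and let $\mu$ be its weight. By \eqref{eq:eta} we have $\mu\le\lambda-1<k$. Weights form a discrete set, so we may choose the solution $\eta$ of \eqref{eq:eta} with $\mu$ as large as possible. Every non-zero homogeneous $(N-1)$-form has weight greater than $1$. This is already a contradiction if $k=1$, so let $k\ge2$.

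\step{Case 1. $\mu=\lambda-1$.}
The component of weight $\lambda$ in \eqref{eq:eta} reads $g^{k-1}u\,\nu=f_0\,d\eta_0-k\,df_0\wedge\eta_0$. So $g^{k-1}u$ lies in the ideal $(f_0,\partial f_0)=(x_1,x_2,x_3,w_1^{\ell-1},\dots,w_k^{\ell-1})$. This contradicts \eqref{eq:injective}.

\step{Case 2. $\mu<\lambda-1$.}
Now $f_0\,d\eta_0=k\,df_0\wedge\eta_0$, that is, the form $\beta=\eta_0/f_0^k$ is closed. We claim that $\beta$ has a primitive with a pole of order at most $k-1$.

Since $d\eta_0$ has top degree, $df_0\wedge\iota_\xi d\eta_0=f_0\,d\eta_0$. Thus $\eta_0-\frac1k\iota_\xi d\eta_0$ is killed by $df_0\wedge-$. The partial derivatives of $f_0$ form a regular sequence, so
$$
\eta_0-\tfrac1k\iota_\xi d\eta_0=df_0\wedge\zeta
$$
for a polynomial $(N-2)$-form $\zeta$ of weight $\mu-1$. Contraction with $\xi$ gives $\iota_\xi\eta_0=f_0\zeta-df_0\wedge\iota_\xi\zeta$, and therefore
$$
\iota_\xi\beta=\frac{\zeta-\frac1{k-1}d\iota_\xi\zeta}{f_0^{k-1}}+\frac1{k-1}\,d\Big(\frac{\iota_\xi\zeta}{f_0^{k-1}}\Big).
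$$
By Cartan's formula $d\iota_\xi\beta=(\mu-k)\beta$, and $\mu-k\ne0$. So $\beta=d(\gamma/f_0^{k-1})$ for a polynomial form $\gamma$ of weight $\mu-1$, as claimed.

The regular form $f^kd(\gamma/f^{k-1})=f\,d\gamma-(k-1)\,df\wedge\gamma$ has lowest weight component $\eta_0$. Subtracting it from $\eta$ does not change $d(\eta/f^k)$. We obtain a solution of \eqref{eq:eta} with larger $\mu$, contrary to the choice of $\eta$.
\end{proof}

\section{Examples of non-degeneration}\label{sec:examples}

\subsection{Quadric bundles}
To use Theorem \ref{thm:criterion} we need a projective variety which has the singularity \eqref{eq:f} and a small middle Betti number. We keep the notation of Section \ref{sec:semi} and put $n=k+2$ and $e=(\ell+1)/2$.

\begin{construction}\label{con:X}
Assume that
\begin{equation}\label{eq:transversal}
\text{$dh$ and $dg$ are linearly independent at each point of $\C^k\setminus\{0\}$ where $h=g=0$.}
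\end{equation}
Let $P$ be the quotient of $(\C^{k+1}\setminus0)\times(\C^4\setminus0)$ by $(\C^\times)^2$, where the coordinates $w_0,\dots,w_k$ and $x_1,x_2,x_3,s$ have bidegrees
$$
\deg w_i=(1,0),\qquad \deg x_i=(e,1),\qquad\deg s=(0,1).
$$
It is a $\PP^3$-bundle over $\PP^k$. Put $G=w_0h+g$, a form of degree $2e$, and let
$$
X=\{x_1^2+x_2^2+x_3^2+Gs^2=0\}\subset P.
$$
Let $o$ be the origin of the chart $w_0=s=1$. In this chart the equation of $X$ is $f=0$.
\end{construction}

The fibres of $X\to\PP^k$ are quadric surfaces of rank $3$ or $4$, so $X$ is irreducible of dimension $n$. The divisor $X$ has bidegree $(2e,2)$ and $-K_P$ has bidegree $(k+1+3e,4)$. So $K_P+2X$ has bidegree $(e-k-1,0)$, and in the chart above
\begin{equation}\label{eq:sections}
H^0(P,\Omega_P^N(2X))=\{m\nu/f^2\ :\ m\in\C[w],\ \deg m\le e-k-1\}.
\end{equation}

\begin{lem}\label{lem:terminal}
The variety $X$ is smooth outside $o$ and terminal at $o$.
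\end{lem}
\begin{proof}
At a singular point $x_1=x_2=x_3=0$. Then $s\ne0$, so $G=0$ and $dG=0$. This means that $h=g=0$ and $w_0\,dh+dg=0$. By \eqref{eq:transversal} we get $w_1=\dots=w_k=0$, which is the point $o$.

Near $o$ let $X_j=X\cap\{w_{j+1}=\dots=w_k=0\}$ for $0\le j\le k$. Each $X_j$ is a hypersurface singular in codimension at least $2$, hence normal and Gorenstein. The surface $X_0$ is an $A_1$ singularity and so is klt. If $X_{j-1}$ is klt at $o$, then $(X_j,X_{j-1})$ is plt at $o$ by inversion of adjunction \cite[Theorem 5.50]{KM}, and so $X_j$ is klt at $o$. By induction $(X,X_{k-1})$ is plt at $o$. For a divisor $\Gamma$ over $X$ with centre $o$, the discrepancy $a(\Gamma,X,X_{k-1})$ is an integer greater than $-1$. Thus
$$
a(\Gamma,X)=a(\Gamma,X,X_{k-1})+\operatorname{ord}_\Gamma(w_k)\ge1.\qedhere
$$
\end{proof}

\begin{lem}\label{lem:betti}
For fixed $k$ we have $b_n(X)=O(\ell^{k-1})$. If $k=1$, then $b_3(X)=0$.
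\end{lem}
\begin{proof}
Let $\varphi\colon X\to\PP^k$ be the projection and let $i\colon V\hookrightarrow\PP^k$ be the open set $G\ne0$. The fibres of $\varphi$ are smooth quadrics over $V$ and quadric cones elsewhere. So the odd direct images of $\Q$ vanish, $R^0\varphi_*\Q$ and $R^4\varphi_*\Q$ are constant of rank one, and the relative hyperplane class gives an exact sequence
$$
0\to\Q\to R^2\varphi_*\Q\to i_!\mathcal L\to0.
$$
Here $\mathcal L$ is the rank one local system given by the difference of the two rulings. It is the sign local system of the double cover $t^2=G$. By the Leray spectral sequence,
$$
b_n(X)\le3+\dim H^k_c(V,\mathcal L),
$$
and the summand $3$ can be omitted when $n$ is odd.

The point $[1:0:\dots:0]$ is not in $V$, so projection from it is a morphism $\psi\colon V\to\PP^{k-1}$. Its fibre over $[w]$ is $\{w_0\in\C: w_0h(w)+g(w)\ne0\}$. Put $Y=\{h=0\}$ and $Y'=\{h=g=0\}$ in $\PP^{k-1}$. Outside $Y$ the fibre is a punctured line on which $\mathcal L$ has monodromy $-1$, so its cohomology with compact support vanishes. Over $Y'$ the fibre is empty. Over $Y\setminus Y'$ the map $\psi$ is a line bundle, and $\mathcal L$ is the pullback of the sign local system $\mathcal L'$ of the cover $t^2=g$. Hence
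$$
H^k_c(V,\mathcal L)\simeq H^{k-2}_c(Y\setminus Y',\mathcal L').
$$
If $k=1$, then $Y$ is empty and this group is zero.

Let $k\ge2$. Then $Y\setminus Y'$ is smooth and affine of dimension $k-2$. By \eqref{eq:transversal}, $Y'$ is a smooth, possibly empty, divisor in $Y$, and $\mathcal L'$ has monodromy $-1$ around it. So the cohomology of $\mathcal L'$ agrees with its cohomology with compact support. By Artin vanishing it is concentrated in degree $k-2$, where it has dimension $|\chi(Y)-\chi(Y')|$. Both $Y$ and $Y'$ are smooth complete intersections in $\PP^{k-1}$ of hypersurfaces of degree at most $\ell+1$. Their Euler characteristics are therefore $O(\ell^{k-1})$.
\end{proof}

\begin{thm}\label{thm:corner}
Let $n=k+2\ge3$. If $\ell$ is a sufficiently large odd number and $g$ is general, then $d_{n-2}^{1,n-1}\ne0$ on the variety $X$ of Construction \ref{con:X}.
\end{thm}
\begin{proof}
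Put $c=\lfloor\ell/(3k)\rfloor$. For large $\ell$ we have
$$
c+2k-1<\frac\ell2,\qquad c\le e-k-1,\qquad c+(k-1)\Big\lceil\frac{\ell+1}{k}\Big\rceil\le\ell-2.
$$
Conditions \eqref{eq:injective} and \eqref{eq:transversal} are Zariski open in $g$. By the third inequality, \eqref{eq:injective} holds when $g$ is a monomial with all exponents at most $\lceil(\ell+1)/k\rceil$. Condition \eqref{eq:transversal} holds for general $g$ by Bertini's theorem. So a general $g$ satisfies both.

By Lemma \ref{lem:terminal}, $X$ has rational singularities and is smooth outside $o$. By Proposition \ref{prop:die}, $\tau_{n-1}=0$. The space $W=\{m\nu/f^2:\deg m\le c\}$ consists of global forms by \eqref{eq:sections}, and it maps injectively to $T_{n-2}$ by Proposition \ref{prop:survive}. Theorem \ref{thm:criterion} and Lemma \ref{lem:betti} now give
\begin{equation}\label{eq:count}
\rk d_{n-2}^{1,n-1}\ \ge\ \dim W-b_n(X)\ \ge\ \frac{\ell^k}{(3k)^k\,k!}-O(\ell^{k-1}),
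\end{equation}
which is positive for large $\ell$.
\end{proof}

\begin{ex}\label{ex:threefold}
For $k=1$ the same argument works with $\ell=3$, $c=0$ and $g=w_1^4$, since then $\dim W=1$ and $b_3(X)=0$. So the terminal threefold
$$
x_1^2+x_2^2+x_3^2+w_1^3(w_0+w_1)s^2=0,
$$
whose only singular point is of type $A_2$, has a non-zero differential $H^2(X,\Omega_X^{[1]})\to H^2(X,\Omega_X^{[2]})$.
\end{ex}

\subsection{Differentials inside the box}

\begin{thm}\label{thm:sharp}
Let $1\le r\le n-2$. There is a projective variety of dimension $n$ with terminal hypersurface singularities on which $d_r^{p,q}\ne0$ whenever $(p,q)$ and $(p+r,q-r+1)$ lie in $\square_n$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:corner} and Lemma \ref{lem:terminal}, there is a projective variety $X$ of dimension $r+2$ with a terminal hypersurface singularity and $d_r^{1,r+1}\ne0$. Let $S$ be an abelian variety of dimension $n-r-2$. Then $X\times S$ has terminal hypersurface singularities. By Lemma \ref{lem:kunneth}, its differential $d_r^{p,q}$ is non-zero for
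$$
1\le p\le n-r-1,\qquad r+1\le q\le n-1.
$$
This is exactly the range in which both ends lie in $\square_n$.
\end{proof}

\begin{cor}\label{cor:fano}
For every $n\ge3$ there is a klt Fano variety of dimension $n$ with $d_{n-2}^{1,n-1}\ne0$.
\end{cor}
\begin{proof}
Take $X$ as in Theorem \ref{thm:corner}, with the right side of \eqref{eq:count} positive. Consider the weighted hypersurface
$$
X'=\{x_1^2+x_2^2+x_3^2+G=0\}\subset\PP(1^{k+1},e,e,e).
$$
The sections of bidegree $(e,1)$ define a birational morphism $\sigma\colon X\to X'$. It contracts $\{s=0\}$ to the conic $C=\{w_0=\dots=w_k=0\}$ and is an isomorphism over $X'\setminus C$. The hypersurface $X'$ is quasi-smooth along $C$, so it has quotient singularities there. Thus $X'$ is klt. Since $C$ has codimension $n-1\ge2$, adjunction gives $\OO(-K_{X'})=\OO(e+k+1)$, and $X'$ is Fano.

Near $C$ the morphism $\sigma$ is a resolution, so reflexive forms pull back along $\sigma$ by Theorem \ref{thm:known}(1). The map $R\Gamma_o(X,\Omega_X^{[\bullet]})\to R\Gamma(X,\Omega_X^{[\bullet]})$ therefore factors, as a filtered map, through $R\Gamma(X',\Omega_{X'}^{[\bullet]})$. By Theorem \ref{thm:criterion}(1),(2), some class in $Z_{n-2}^{\loc}$ has image on $X$ outside $Z_{n-1}$. Its image on $X'$ lies in $Z_{n-2}^{1,n-1}$ but not in $Z_{n-1}^{1,n-1}$.
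\end{proof}

\subsection{Cones and reductive quotients}\label{sec:cones}
We end with a simpler source of first differentials. Let $S$ be a smooth projective variety of positive dimension and let $L$ be an ample line bundle on it. Put $R=\bigoplus_{m\ge0}H^0(S,L^m)$, and let $X=\operatorname{Proj}R[t]$ be the projective cone, with vertex $o$.

\begin{prop}\label{prop:cone}
If $H^{q-1}(S,\Omega^p_S\otimes L^m)\ne0$ for some $m\ge1$ and $q\ge2$, then $d_1^{p,q}\ne0$ on $X$.
\end{prop}
\begin{proof}
The grading of $R$ defines an action of $\C^\times$ on $X$. Let $\xi$ be its vector field, and denote weight spaces by a subscript. The complement of $o$ is the relative spectrum of $\bigoplus_{j\ge0}L^{-j}$ over $S$, so the cohomology of forms on it has no positive weights. With $C^\circ=\operatorname{Spec}R\setminus\{o\}$ we get, for every $i$,
$$
H^q(X,\Omega_X^{[i]})_m\simeq H^q_o(X,\Omega_X^{[i]})_m\simeq H^{q-1}(C^\circ,\Omega^i)_m,
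$$
compatibly with $d$ up to sign.

The sheaf $\Omega^p_S\otimes L^m$ consists of the $p$-forms of weight $m$ on $C^\circ$ killed by $\iota_\xi$. By Cartan's formula, $\frac1m\iota_\xi d$ is a retraction onto it from the sheaf of all $p$-forms of weight $m$. So $H^{q-1}(S,\Omega_S^p\otimes L^m)$ embeds in $H^{q-1}(C^\circ,\Omega^p)_m$, and $d$ is injective on it.
\end{proof}

\begin{ex}\label{ex:git}
Let $S=\operatorname{Gr}(2,4)$, a quadric in $\PP^5$, and let $L=\OO(1)$. The quadratic form gives $T_S(-2)\simeq\Omega_S^1$, and $K_S=\OO(-4)$ gives $\Omega_S^3(2)\simeq T_S(-2)$. Hence $H^1(S,\Omega_S^3(2))\ne0$, and $d_1^{3,2}\ne0$ on the cone $X\subset\PP^6$. This cone is the GIT quotient
$$
\PP\big(\Hom(\C^2,\C^4)\oplus\C\big)/\!/\operatorname{SL}_2.
$$
\end{ex}

In Proposition \ref{prop:cone} the classes of non-zero weight all disappear on the page $E_2$, again by Cartan's formula. This suggests the following question.

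\begin{question}\label{q:git}
Let $X$ be a GIT quotient of a smooth projective variety by a reductive group. Does \eqref{eq:ss} degenerate at $E_2$?
\end{question}

\begin{thebibliography}{GKKP11}
\addcontentsline{toc}{section}{References}

\bibitem[BS74]{BS} J.~Brian\c con and H.~Skoda, \emph{Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\C^n$}, C. R. Acad. Sci. Paris S\'er. A \textbf{278} (1974).

\bibitem[Dan78]{Dan78} V.~I.~Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys \textbf{33} (1978).

\bibitem[Dan91]{Dan91} V.~I.~Danilov, \emph{De Rham complex on toroidal variety}, Algebraic geometry (Chicago, 1989), Lecture Notes in Math. 1479, Springer, 1991.

\bibitem[Del71]{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[DS12]{DS} A.~Dimca and M.~Saito, \emph{Koszul complexes and spectra of projective hypersurfaces with isolated singularities}, arXiv:1212.1081.

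\bibitem[DB81]{DB} P.~Du~Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981).

\bibitem[FFR21]{FFR} S.~Felten, M.~Filip and H.~Ruddat, \emph{Smoothing toroidal crossing spaces}, Forum Math. Pi \textbf{9} (2021).

\bibitem[FZ26]{FZ} S.~Felten and M.~Zach, \emph{Log Hodge-de Rham degeneration beyond the toroidal case}, arXiv:2611.19580.

\bibitem[GKKP11]{GKKP} D.~Greb, S.~Kebekus, S.~J.~Kov\'acs and T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114} (2011).

\bibitem[GKP14]{GKP14} D.~Greb, S.~Kebekus and T.~Peternell, \emph{Reflexive differential forms on singular spaces. Geometry and cohomology}, J. Reine Angew. Math. \textbf{697} (2014), arXiv:1202.3243.

\bibitem[GKP16]{GKP16} D.~Greb, S.~Kebekus and T.~Peternell, \emph{Singular spaces with trivial canonical class}, Adv. Stud. Pure Math. \textbf{70} (2016).

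\bibitem[Gre75]{Gre} G.-M.~Greuel, \emph{Der Gau\ss-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann. \textbf{214} (1975).

\bibitem[Gri69]{Gri} P.~A.~Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. \textbf{90} (1969).

\bibitem[HW26]{HW} Y.~He and J.~Wang, \emph{Derived Hodge-to-de Rham degeneration and quasihomogeneous curve singularities}, arXiv:2604.05825.

\bibitem[J\"or14]{Jor} C.~J\"order, \emph{On the Poincar\'e lemma for reflexive differential forms}, arXiv:1401.7495.

\bibitem[KS21]{KS} S.~Kebekus and C.~Schnell, \emph{Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

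\bibitem[Kov99]{Kov} S.~J.~Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink}, Compositio Math. \textbf{118} (1999).

\bibitem[Sch16]{Sch} M.~Schwald, \emph{Low degree Hodge theory for klt varieties}, arXiv:1612.01919.

\bibitem[SVV23]{SVV} W.~Shen, S.~Venkatesh and A.~D.~Vo, \emph{On $k$-Du Bois and $k$-rational singularities}, arXiv:2306.03977.

\bibitem[Ste77]{Ste} J.~H.~M.~Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

\end{thebibliography}
\end{document}
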